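\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\Ad}{\mathcal L^*}
\newcommand{\h}{\mathrm h}
\newcommand{\I}{\mathrm i}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Cae}{\mathscr C_{\mathrm{a.e.}}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

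\title{Rings of almost everywhere defined operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the assumption of commutativity from Schötz's characterization of the rings of almost everywhere defined functions: An ordered $^*$-ring is isomorphic to a ring of almost everywhere defined operators, all of whose hermitian elements are essentially selfadjoint, if and only if it is archimedean and strongly localizable. The last condition means that $srs\ge0$ and $s\ge1$ imply $r\ge0$. No Ore condition and no boundedness assumption is needed. Central hermitian elements can be made to act as functions, so the commutative theorem is a special case. Countable rings are represented on Hilbert spaces. Examples show that essential selfadjointness cannot be improved to invertibility of the denominators, and that Hilbert spaces do not suffice in the $\sigma$-bounded case. A variant for matrix orders treats arbitrary sets of denominators and applies to enveloping algebras.
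\end{abstract}

\section{Introduction}

Let $\A$ be a ring with unit and involution whose hermitian elements are partially ordered. A basic problem is to decide from these data whether $\A$ can be realized by operators on a Hilbert space. If the operators are unbounded, one also wants the hermitian ones to be essentially selfadjoint, so that they have canonical spectral decompositions. Borrowing a term from Powers \cite{PowersI}, we call such a realization \emph{standard}. The closest known answers are two theorems of Schötz:
\begin{itemize}
\item An archimedean ordered complex $^*$-algebra has a faithful representation by operators if it is $\sigma$-bounded, i.e.\ dominated by a sequence of positive elements \cite{SchoetzGN} (see \cite{Cimpric} for the uniformly bounded case). This says nothing about selfadjointness.
\item A partially ordered commutative ring embeds into the ring $\Cae(X)$ of almost everywhere defined continuous functions on some compact Hausdorff space $X$ if and only if it is archimedean and strongly localizable \cite[Thm.~31]{Schoetz}.
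\end{itemize}
The second theorem is proved by inverting the elements $s\ge1$ and studying the bounded part of the resulting ring of fractions. Noncommutative arguments of this kind assume an Ore condition \cite{SchmuedgenFractions,Vargas}, or assume that the inverses are already present \cite{Inoue}. In general the method cannot work: Example~\ref{ex:noinverse} is an archimedean and strongly localizable ring in which the denominators cannot be inverted by any archimedean extension.

Nevertheless the theorem remains true without commutativity, once functions are replaced by \emph{almost everywhere defined operators}. By this we mean adjointable operators on a pre-Hilbert module over $\Cae(X)$. Our main Theorem~\ref{thm:main} states that the following are equivalent for every ordered $^*$-ring $\A$:
\begin{itemize}
\item $\A$ is isomorphic to a $^*$-ring of almost everywhere defined operators in which every hermitian element is essentially selfadjoint.
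\item $\A$ is archimedean, and $srs\ge0$ implies $r\ge0$ whenever $r$ is hermitian and $s\ge1$.
\end{itemize}
In the representation that we construct, the central hermitian elements act as functions. For the trivial involution we thus recover the main theorem of \cite{Schoetz} (Corollary~\ref{cor:comm}). For countable rings, ordinary Hilbert spaces suffice (Theorem~\ref{thm:countable}). On the way we obtain a Gelfand--Naimark theorem without $\sigma$-boundedness (Theorem~\ref{thm:GN}). Note that we require positivity to be preserved by $r\mapsto a^*ra$, not by products of positive elements. The latter would force commutativity \cite{SchoetzAssoc}.

Two further features of the commutative theory are shown to fail in general. Cofinally many localizable elements do not imply strong localizability, and a $\sigma$-bounded ring as above need not have any standard representation on a Hilbert space (Examples~\ref{ex:sigma} and~\ref{ex:weak}). For an arbitrary prescribed set of denominators we prove a corresponding equivalence in terms of matrix orders (Theorem~\ref{thm:matrix}). We do not know whether matrices can be avoided in that generality.

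Our starting point is the classical representation of the Dedekind completion by extended real-valued functions, which was used for lattice-ordered rings e.g.\ in \cite{Bernau}. To this we apply the GNS construction with values in an algebra, as in \cite{Paschke}. The main new steps are Proposition~\ref{prop:approx}, by which cancellation of denominators produces approximate inverses, and Proposition~\ref{prop:cyclic}, which takes the place of the Ore condition.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:operators} treats almost everywhere defined operators. The representation is constructed in Section~\ref{sec:GN} and the approximate inverses in Section~\ref{sec:approx}. Section~\ref{sec:main} contains the main theorem, Section~\ref{sec:matrix} its matrix variant, and Section~\ref{sec:app} the applications.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{1,2,\dots\}$. Rings are associative and unital, and subrings and morphisms respect the unit. A $^*$-ring $\A$ is a ring with an involution, and $\A_\h$ is the group of its hermitian elements. A partially ordered abelian group is \emph{archimedean} if $kr+q\ge0$ for all $k\in\NN$ implies $r\ge0$.

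\begin{definition}
An \emph{ordered $^*$-ring} is a $^*$-ring $\A$ in which $a^*a=0$ implies $a=0$, together with a translation-invariant partial order on $\A_\h$ whose positive cone $\A^+$ contains $1$ and fulfils $a^*\A^+a\subseteq\A^+$ for all $a\in\A$. It is called archimedean if $\A_\h$ is.

An element $s\in1+\A^+$ is \emph{localizable} if every $r\in\A_\h$ with $srs\in\A^+$ lies in $\A^+$. These elements form the set $\Loc(\A)$. We call $\A$ \emph{localizable} if every $r\in\A_\h$ fulfils $-s\le r\le s$ for some $s\in\Loc(\A)$, and \emph{strongly localizable} if $\Loc(\A)=1+\A^+$.
\end{definition}

For the partially ordered commutative rings of \cite{Schoetz}, whose cones contain the squares and are closed under multiplication, these notions of localizability agree with the ones used there. An isomorphism of ordered $^*$-rings is a $^*$-isomorphism that preserves the order in both directions.

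An \emph{ordered $^*$-algebra} will be an ordered $^*$-ring that is an algebra over $\QQ$. Its cone is stable under positive rational scalars, because these are sums of squares. For hermitian $r$ and $n\in\NN$ we then have $\pm r\le n+r^2/n$, so $\A_\h$ is directed.

\begin{lemma}\label{lem:rational}
Let $\A$ be an ordered $^*$-ring with $\NN\subseteq\Loc(\A)$. Then $\A_\QQ=\A\otimes\QQ$, with the cone $\{r/n: r\in\A^+,\,n\in\NN\}$, is an ordered $^*$-algebra that contains $\A$ as an ordered $^*$-subring. If $\A$ is archimedean, so is $\A_\QQ$. If $s\in\Loc(\A)$ and $s/n\ge1$, then $s/n\in\Loc(\A_\QQ)$.
\end{lemma}
\begin{proof}
If $na=0$, then $n^2a^*a=0$, so $a^*a\in\A^+\cap(-\A^+)$ and $a=0$. Thus $\A\subseteq\A_\QQ$. If $r\in\A_\h$ and $nr\in\A^+$, then $n^2r\in\A^+$ and hence $r\in\A^+$. So $r/n$ is positive exactly if $r$ is, and all claims follow by clearing denominators.
\end{proof}

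For a compact Hausdorff space $X$, the elements of $\Cae(X)$ are continuous real functions on dense open subsets of $X$, identified if they agree on such a subset. They form an archimedean lattice-ordered real algebra in which positive elements have square roots. By continuity, an inequality in $\Cae(X)$ holds at every point at which all its terms are defined.

\begin{lemma}\label{lem:inf}
A family $(f_j)$ in $\Cae(X)^+$ has infimum $0$ if and only if $\bigcup_j\{f_j<\epsilon\}$ is dense in $X$ for every $\epsilon>0$. In this case the families $(f_j^{1/2})$ and $(gf_j+f_j^2)$, with $g\in\Cae(X)^+$, also have infimum $0$.
\end{lemma}
\begin{proof}
If the union is dense, every lower bound is at most $\epsilon$. If it misses a non-empty open set $U$, then $\epsilon$ times the indicator function of $U$ is a non-zero positive lower bound in $\Cae(X)$. The last claim follows because $g$ is locally bounded on its domain.
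\end{proof}

We need one classical result.

\begin{theorem}\label{thm:MO}
Let $V$ be a directed archimedean ordered vector space over $\QQ$. There are a compact Hausdorff space $X$ and a linear order embedding $\Phi\colon V\to\Cae(X)$ such that every $f\in\Cae(X)$ lying between two elements of $\Phi(V)$ fulfils
\[
f=\sup\{\Phi(q):\Phi(q)\le f\}=\inf\{\Phi(q):\Phi(q)\ge f\}.
\]
If $V=\A_\h$ for an ordered $^*$-algebra $\A$, one can arrange that $\Phi(1)=1$.
\end{theorem}
\begin{proof}
The completion $V^\delta$ by cuts is a Dedekind complete lattice-ordered group, in which every element is a supremum and an infimum of elements of $V$ \cite[Ch.~V]{Fuchs}. It is divisible, hence a real vector lattice. By the Maeda--Ogasawara theorem \cite[Ch.~7]{AB} it is an order dense ideal of the lattice of continuous, almost everywhere finite functions $X\to[-\infty,\infty]$ on an extremally disconnected compact space $X$, and a given weak order unit can be sent to $1$. For such $X$ this lattice is $\Cae(X)$.

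Finally, $1$ is a weak order unit of $(\A_\h)^\delta$. Indeed, if $0\le g\le r\in\A_\h$ and $g\wedge1=0$, then $g\le g\wedge n+r^2/n=r^2/n$ for all $n\in\NN$, so $g=0$.
\end{proof}

We will use two consequences. For $r\in V$ we have
\begin{equation}\label{eq:plus}
\Phi(r)\vee0=\inf\{\Phi(q): q\ge0,\ q\ge r\}.
\end{equation}
If $M\subseteq V$ is non-empty and has a lower bound $q_0\in V$, then
\begin{equation}\label{eq:lower}
\text{all lower bounds of $M$ are $\le0$}\quad\Longrightarrow\quad\text{all lower bounds of $\Phi(M)$ are $\le0$}.
\end{equation}
Indeed, for a lower bound $f$ of $\Phi(M)$, the element $f\vee\Phi(q_0)$ is a supremum of images of lower bounds of $M$.

\section{Almost everywhere defined operators}\label{sec:operators}

A \emph{pre-Hilbert module} over $\Cae(X)$ is a $\Cae(X)$-module $\D$ with a symmetric bilinear form $\ip{\cdot}{\cdot}\colon\D\times\D\to\Cae(X)$ such that $\ip\xi\xi\ge0$, with equality only for $\xi=0$. If $X$ is a point, this is a real pre-Hilbert space. The maps $\D\to\D$ that have an adjoint form an archimedean ordered $^*$-algebra $\Ad(\D)$, where a hermitian $r$ is positive if $\ip\xi{r\xi}\ge0$ for all $\xi$. We call its elements \emph{almost everywhere defined operators}. Subrings of $\Ad(\D)$ always carry the relative order.

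For $c\in\Ad(\D)^+$ put $\norm\xi_c=\ip\xi{c\xi}^{1/2}\in\Cae(X)$, and put $\norm\xi=\norm\xi_1$. The Cauchy--Schwarz and triangle inequalities hold by the usual argument, applied pointwise. The \emph{$c$-closure} of a submodule $E$ consists of all $\xi$ with $\inf_{\eta\in E}\norm{\xi-\eta}_c=0$. By the triangle inequality and Lemma~\ref{lem:inf}, it is a submodule and equals its own $c$-closure. The words \emph{closure} and \emph{dense} refer to $c=1$. Let $\D_\CC=\D\oplus\I\D$, with $\norm{\xi+\I\eta}^2=\norm\xi^2+\norm\eta^2$.

\begin{definition}
A hermitian $r\in\Ad(\D)$ is \emph{essentially selfadjoint} if $(1+\I r)\D_\CC$ is dense in $\D_\CC$. A $^*$-subring $\A$ of $\Ad(\D)$ is \emph{standard} if all its hermitian elements are essentially selfadjoint. An element $s\in\A$ has \emph{graph dense range} if the $c$-closure of $s\D$ is $\D$ for every $c\in\A^+$.
\end{definition}

By complex conjugation the same density then holds for $1-\I r$, so for a one-point space this is the usual essential selfadjointness. Complex $^*$-algebras are covered as well, since their imaginary unit acts as a complex structure on $\D$.

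\begin{lemma}\label{lem:standard}
A $^*$-subring $\A$ of $\Ad(\D)$ is standard if and only if every $s\in1+\A^+$ has dense range.
\end{lemma}
\begin{proof}
The identity $(1+\I r)(1-\I r)=1+r^2$ proves the ``if''-part. Conversely, let $s\ge1$ be essentially selfadjoint. Call $\kappa>0$ admissible if, for every $\xi\in\D$, all lower bounds of $\{\norm{\xi-s\eta}:\eta\in\D\}$ are at most $\kappa\norm\xi$. The number $1$ is admissible. It suffices to show that $\kappa/\sqrt2$ is admissible whenever $\kappa$ is.

Let $g$ be such a lower bound for $\xi$. For $\zeta=\eta+\I\eta'$ put $\delta=\norm{\xi-(1+\I s)\zeta}$. Since $\norm{(1+\I s)\zeta}^2=\norm\zeta^2+\norm{s\zeta}^2\ge2\norm\eta^2$, we get $\sqrt2\norm\eta\le\norm\xi+\delta$. Taking real parts gives $\norm{\xi-\eta+s\eta'}\le\delta$, so $\norm{\eta-s\eta''}\ge g-\delta$ for all $\eta''\in\D$. Therefore
\[
g\le\delta+\kappa\norm\eta\le\delta+\kappa(\norm\xi+\delta)/\sqrt2 .
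\]
The infimum of $\delta$ over all $\zeta$ is $0$, hence $g\le\kappa\norm\xi/\sqrt2$.
\end{proof}

The next result transports density from one vector to all its multiples, although no commutation rule is available.

\begin{proposition}\label{prop:cyclic}
Let $\A$ be a $^*$-subalgebra of $\Ad(\D)$ over $\QQ$, and let $\xi\in\D$ lie in the closure of $T\D$ for every $T\in1+\A^+$. Then $\A\xi$ is contained in the $c$-closure of $s\D$ for all $s\in1+\A^+$ and $c\in\A^+$.
\end{proposition}
\begin{proof}
Let $E$ be the $c$-closure of $s\D$. Take any $v\in\A$ with $v+v^*\ge c$, for instance $v=c$, and a rational $\epsilon>0$. Then $t=1+\epsilon v$ fulfils $t^*t\ge\epsilon c$ and $tt^*\ge1$. In particular $T=tst^*\ge1$. For $\eta\in\D$ put
\[
z=\xi-T\eta\qquad\text{and}\qquad y=\xi-st^*\eta .
\]
By assumption $\inf_\eta\norm z=0$. Moreover,
\[
ty=z+\epsilon v\xi\qquad\text{and}\qquad t(y-\epsilon v\xi)=z-\epsilon^2v^2\xi .
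\]
Together with $t^*t\ge\epsilon c$ these identities give
\[
\norm y_c\le\epsilon^{-1/2}\norm z+\epsilon^{1/2}\norm{v\xi}
\qquad\text{and}\qquad
\norm{v\xi-\epsilon^{-1}y}_c\le\epsilon^{-3/2}\norm z+\epsilon^{1/2}\norm{v^2\xi}.
\]
In the first estimate, take the infimum over $\eta$ and then let $\epsilon\to0$. This shows that $\xi\in E$, and hence $y\in E$ for all $\eta$ and $\epsilon$. The second estimate now shows in the same way that $v\xi\in E$. Finally, every $a\in\A$ is the difference of the two possible choices $c+1+a^*a+a$ and $c+1+a^*a$ of $v$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\A$ be a $^*$-subring of $\Ad(\D)$, let $s\in\A$ have graph dense range, and let $(m_{ij})$ be an $n\times n$ matrix over $\A$. If $\sum_{i,j}\ip{\xi_i}{m_{ij}\xi_j}\ge0$ for all $\xi_1,\dots,\xi_n\in s\D$, then this holds for all $\xi_1,\dots,\xi_n\in\D$.
\end{lemma}
\begin{proof}
With $c=1+\sum m_{ij}^*m_{ij}$ we have $\lvert\ip\xi{m_{ij}\eta}\rvert\le\norm\xi_c\norm\eta_c$. So the values of the quadratic form at $(\xi_i)$ and at $(s\eta_i)$ differ by at most $\delta^2+2\delta\sum_i\norm{\xi_i}_c$, where $\delta=\sum_i\norm{\xi_i-s\eta_i}_c$. By Lemma~\ref{lem:inf} the infimum of this bound over all $(\eta_i)$ is $0$.
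\end{proof}

The following extends to all $^*$-rings what is proved in \cite[Sec.~7.4]{Schoetz} for commutative operator algebras.

\begin{proposition}\label{prop:necessary}
Every standard $^*$-subring $\A$ of $\Ad(\D)$ is archimedean and strongly localizable.
\end{proposition}
\begin{proof}
The archimedean property is inherited from $\Ad(\D)$. Every element of $1+(\QQ\A)^+$ is a positive rational multiple of an element of $1+\A^+$, so it has dense range by Lemma~\ref{lem:standard}. Proposition~\ref{prop:cyclic}, applied to $\QQ\A$ and every $\xi$, shows that each $s\in1+\A^+$ has graph dense range. Now use Lemma~\ref{lem:cancel} with $n=1$.
\end{proof}

\section{The extended Gelfand--Naimark transformation}\label{sec:GN}

\begin{lemma}\label{lem:GNS}
Let $\A$ be an ordered $^*$-algebra, $F$ a left $\A$-module, and $\beta\colon F\times F\to\Cae(X)$ a symmetric $\QQ$-bilinear map with $\beta(av,w)=\beta(v,a^*w)$ and $\beta(v,rv)\ge0$ for all $a\in\A$, $r\in\A^+$, $v,w\in F$. Then there are a pre-Hilbert module $\D$, generated by vectors $[v]$ with $\ip{[v]}{[w]}=\beta(v,w)$, and a positive $^*$-morphism $\pi\colon\A\to\Ad(\D)$ with $\pi(a)[v]=[av]$.
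\end{lemma}
\begin{proof}
Extend $\beta$ bilinearly to $\Cae(X)\otimes_\QQ F$, and let $\A$ act on the second factor. For $r\in\A^+$ and $v_1,\dots,v_n\in F$, the symmetric matrix $(\beta(v_k,rv_l))$ is positive on all rational vectors. So it is positive semidefinite at each point of its domain, and $\sum f_kf_l\beta(v_k,rv_l)\ge0$ for all $f_k\in\Cae(X)$. In particular the extended form is positive. By the Cauchy--Schwarz inequality its null vectors form an $\A$-invariant submodule. Let $\D$ be the quotient.
\end{proof}

\begin{definition}
Let $\A$ be an archimedean ordered $^*$-algebra. Fix $\Phi\colon\A_\h\to\Cae(X)$ as in Theorem~\ref{thm:MO}, with $\Phi(1)=1$. The \emph{extended Gelfand--Naimark transformation} $\pi\colon\A\to\Ad(\D)$ is obtained from Lemma~\ref{lem:GNS} with
\[
F=\A\qquad\text{and}\qquad\beta(a,b)=\tfrac12\Phi(a^*b+b^*a).
\]
For an archimedean ordered $^*$-ring with $\NN\subseteq\Loc(\A)$ we use the restriction of the transformation of $\A_\QQ$.
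\end{definition}

\begin{theorem}\label{thm:GN}
An ordered $^*$-ring $\A$ is isomorphic to a $^*$-ring of almost everywhere defined operators if and only if it is archimedean and $\NN\subseteq\Loc(\A)$. In this case $\pi$ is an isomorphism onto its image.
\end{theorem}
\begin{proof}
Both conditions hold in $\Ad(\D)$ and pass to subrings. Conversely, $\ip{[1]}{\pi(r)[1]}=\Phi(r)$ for $r\in\A_\h$, so $\pi(r)\ge0$ implies $r\ge0$. If $\pi(a)=0$, then $\Phi(a^*a)=0$ and thus $a=0$.
\end{proof}

\begin{proposition}\label{prop:centre}
Let $\A$ be an archimedean ordered $^*$-algebra and let $p,p'\in\A_\h$ be central. Assume that $p\A^+\subseteq\A^+$, $(p'-p)\A^+\subseteq\A^+$, and $1+p'\in\Loc(\A)$. Then $\Phi(pr)=\Phi(p)\Phi(r)$ for all $r\in\A_\h$.
\end{proposition}
\begin{proof}
It suffices to show that, for every $r\in\A_\h$,
\begin{equation}\label{eq:sign}
\Phi(pr)\le0\quad\text{wherever}\quad\Phi(r)<0 .
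\end{equation}
Indeed, replacing $r$ by $r-\lambda$ with $\lambda\in\QQ$ then gives $\Phi(pr)\le\lambda\Phi(p)$ wherever $\Phi(r)<\lambda$. Hence $\Phi(pr)\le\Phi(p)\Phi(r)$, and the same holds for $-r$.

First let $p=p'$. If $q\le pr$ and $q\le-r$, then $(1+p)q\le pr-pr=0$. So $(1+p)q(1+p)\le0$ and $q\le0$. By \eqref{eq:lower} this means $\Phi(pr)\wedge\Phi(-r)\le0$, which is \eqref{eq:sign}.

In general, $q\ge0$ and $q\ge r$ imply $pr\le pq\le p'q$, so $\Phi(pr)\le\Phi(p')\Phi(q)$ by the first case. From \eqref{eq:plus} and Lemma~\ref{lem:inf} we get $\Phi(pr)\le\Phi(p')\,(\Phi(r)\vee0)$, and \eqref{eq:sign} follows.
\end{proof}

\section{Approximate inverses}\label{sec:approx}

Throughout this section, $\A$ is an archimedean ordered $^*$-algebra in which $1+r^2$ is localizable for every $r\in\A_\h$.

If $T\in1+\A^+$ and $f\in\QQ[x]$ is non-negative on $[1,\infty[$, then $f(T)\ge0$. Indeed, $f=\sigma_0+(x-1)\sigma_1$ with sums of squares $\sigma_0,\sigma_1\in\RR[x]$. So $f(\pi(T))$ is positive in the real algebra $\Ad(\D)$, and Theorem~\ref{thm:GN} applies.

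\begin{lemma}\label{lem:cutoff}
Let $T\in1+\A^+$, $r\in\A_\h$ and $C\in\NN$. If $-CT\le r\le(1-Tp(T))^2$ for all $p\in\QQ[x]$, then $r\le0$.
\end{lemma}
\begin{proof}
The choice $p=0$ shows that $-CT\le r\le CT$. Fix $n\in\NN$. For $a,b\in\A$ we have
\begin{align*}
2n(a^*rb+b^*ra)&=(na+b)^*r(na+b)-(na-b)^*r(na-b)\\
&\le2C\,(n^2a^*Ta+b^*Tb).
\end{align*}
Choose an even $k\in\NN$ with $(1-1/n)^k\le1/n$, and put $h=(x/n)^k$ and $g=1+h$. Then $g(T)$ is localizable. With $a=h(T)$ and $b=1+h(T)/2$ we have $g(T)rg(T)=r+arb+bra$. By assumption $r\le(1-T/n)^{2k}$. Therefore $g(T)rg(T)\le f(T)$, where
\[
f=(1-x/n)^{2k}+Cx\bigl(nh^2+n^{-1}(1+h/2)^2\bigr).
\]
Treating $1\le x\le n$ and $x\ge n$ separately, one sees that on $[1,\infty[$
\[
\lvert1-x/n\rvert^k\le(x/n)\,g,\qquad h\le(x/n)\,g,\qquad1+h/2\le g .
\]
So $f\le(1+2C)n^{-1}x^3g^2$ on this interval, and consequently
\[
g(T)\bigl((1+2C)n^{-1}T^3-r\bigr)g(T)\ge0 .
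\]
Cancelling $g(T)$ gives $nr\le(1+2C)T^3$. This holds for all $n$, so $r\le0$.
\end{proof}

The lower bound $-CT$ ties $r$ to $T$. The next step removes this restriction.

\begin{proposition}\label{prop:approx}
For every $s\in1+\A^+$, the set $\{(1-sb)^*(1-sb):b\in\A\}$ has infimum $0$ in $\A_\h$.
\end{proposition}
\begin{proof}
Let $r$ be a lower bound and put $u=1+r^2$, so that $r\ge-u$. For a rational $\epsilon>0$ let $t=1+\epsilon u$ and $T=tst$. Then
\[
T\ge t^2=1+2\epsilon u+\epsilon^2u^2 .
\]
Given $p\in\QQ[x]$, put $z=1-Tp(T)$ and $y=1-st\,p(T)$. Then $ty=\epsilon u+z$, and hence
\[
r\le y^*y\le y^*t^2y=(\epsilon u+z)^2\le2\epsilon^2u^2+2z^2 .
\]
So $r'=r/2-\epsilon^2u^2$ fulfils $r'\le(1-Tp(T))^2$ for all $p$. Also $r'\ge-u/2-\epsilon^2u^2\ge-CT$ for every integer $C\ge\max\{1,1/(4\epsilon)\}$. Lemma~\ref{lem:cutoff} gives $r\le2\epsilon^2u^2$. As $\epsilon$ was arbitrary, $r\le0$.
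\end{proof}

\section{Representation by essentially selfadjoint operators}\label{sec:main}

\begin{theorem}\label{thm:main}
For an ordered $^*$-ring $\A$ the following are equivalent:
\begin{enumerate}
\item There are a compact Hausdorff space $X$ and a pre-Hilbert module $\D$ over $\Cae(X)$ such that $\A$ is isomorphic to a standard $^*$-subring of $\Ad(\D)$.
\item $\A$ is archimedean, $\NN\subseteq\Loc(\A)$, and the image of the extended Gelfand--Naimark transformation $\pi$ is standard.
\item $\A$ is archimedean, and $n+r^2$ is localizable for all $n\in\NN$ and $r\in\A_\h$.
\item $\A$ is archimedean and strongly localizable.
\end{enumerate}
In this case $\pi(z)$ is multiplication by the function $\Phi(z)$ for every central $z\in\A_\h$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:GN} shows that (ii) implies (i), Proposition~\ref{prop:necessary} shows that (i) implies (iv), and (iv) clearly implies (iii).

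Assume (iii). Then $\NN\subseteq\Loc(\A)$, and by Lemma~\ref{lem:rational} the algebra $\A_\QQ$ fulfils the assumptions of Section~\ref{sec:approx}. We identify it with its image under $\pi$. For $s\in1+\A_\QQ^+$ and $b\in\A_\QQ$ we have
\[
\norm{[1]-s[b]}^2=\Phi\bigl((1-sb)^*(1-sb)\bigr).
\]
By Proposition~\ref{prop:approx}, \eqref{eq:lower} and Lemma~\ref{lem:inf}, the vector $[1]$ lies in the closure of $s\D$. This holds for all such $s$, so by Proposition~\ref{prop:cyclic} the closure of $s\D$ contains every $[a]$. Being a submodule, it equals $\D$. Now Lemma~\ref{lem:standard} gives (ii).

For central $z\in\A_\h$, Proposition~\ref{prop:centre} applies to $p=p'=z^2$ and to $p=p'=(1+z)^2$. Since $2z=(1+z)^2-z^2-1$, we obtain $\Phi(zr)=\Phi(z)\Phi(r)$ for all hermitian $r$. Hence $\ip{[a]}{\pi(z)[b]}=\Phi(z)\ip{[a]}{[b]}$ for all $a,b$.
\end{proof}

We now recover the main theorem of \cite{Schoetz}. Note that condition (ii) below assumes nothing about products of positive elements.

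\begin{corollary}\label{cor:comm}
For a commutative ring $\R$ with a translation-invariant partial order the following are equivalent:
\begin{enumerate}
\item $\R$ is isomorphic, with its order, to a subring of $\Cae(X)$ for a compact Hausdorff space $X$.
\item $\R$ is archimedean, all squares are positive, and $sr\ge0$ with $s\ge1$ implies $r\ge0$.
\item $\R$ is an archimedean localizable partially ordered commutative ring in the sense of \cite{Schoetz}.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (i) implies (ii) and (iii). Under (ii), the identity $s\,(a^2s)=(as)^2$ shows that $a^2s\ge0$ for $s\ge1$. Taking $s=1+kt$ with $t\ge0$ and arbitrary $k\in\NN$ gives $a^2t\ge0$. Under (iii) this holds by definition.

In both cases $nr\ge0$ with $n\in\NN$ implies $r\ge0$; for (iii) see \cite[Lemma~3]{Schoetz}. If $a^2=0$, then $1\pm2ka=(1\pm ka)^2\ge0$ for all $k$, so $a=0$. Thus $\R$ with the trivial involution is an archimedean ordered $^*$-ring with $\NN\subseteq\Loc(\R)$.

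Under (ii), the order embedding $\Phi$ is multiplicative by Theorem~\ref{thm:main}. Under (iii), apply Proposition~\ref{prop:centre} in $\R_\QQ$ to $p=z^2$ and $p'=s-1$, where $z\in\R$ and $s\ge1+z^2$ is localizable. Polarization again shows that $\Phi$ is multiplicative.
\end{proof}

In $\Cae(X)$ every element $s\ge1$ is invertible. One might therefore hope to strengthen Theorem~\ref{thm:main} by making all denominators invertible. This is impossible.

In the examples, matrices are indexed by $\NN\times\NN$, and the $e_{ij}$ are the matrix units. A band matrix is one whose entries vanish when $\lvert i-j\rvert$ exceeds some bound. Real band matrices act on the pre-Hilbert space $\D_0\subseteq\ell^2$ of finitely supported sequences.

\begin{example}\label{ex:noinverse}
Let $\A\subseteq\Ad(\D_0)$ consist of the band matrices $a$ such that, for each $d\in\NN$, the entries $a_{ij}$ with $i$ within distance $d$ of a power of $4$ form a bounded set. This $^*$-algebra is standard. Indeed, let $s\in1+\A^+$, let $\zeta\in\ell^2$ be orthogonal to $s\D_0$, and let $P_k$ project onto the first $4^k$ coordinates. The operators $(1-P_k)sP_k$ are uniformly bounded, so
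\[
\norm{P_k\zeta}^2\le\ip{P_k\zeta}{sP_k\zeta}=-\ip{(1-P_k)\zeta}{(1-P_k)sP_k\zeta}\longrightarrow0 .
\]
Hence $\zeta=0$, and $\A$ is archimedean and strongly localizable.

Let $w=2-\sum_je_{j+1,j}$, so that $ww^*\ge1$. Let $t\in\A^+$ be diagonal, with $t_{nn}=n4^n$ if $n=2\cdot4^k$ for some $k$, and $t_{nn}=0$ otherwise. Suppose that $\A$ is mapped by a positive $^*$-morphism to an archimedean ordered $^*$-ring in which $ww^*$ is invertible. There $y=w^*(ww^*)^{-1}e_{11}$ solves $wy=e_{11}$. Multiplying by $e_{1n}$ gives $2e_{11}y=e_{11}$, and $2e_{1n}y=e_{1,n-1}y$ for $n\ge2$. So $2^ne_{1n}y=e_{11}$ and
\[
y^*ty\ge n4^n\,y^*e_{nn}y=ne_{11}\qquad\text{for all }n=2\cdot4^k .
\]
This forces $e_{11}=0$, so the morphism is not injective.
\end{example}

\section{Prescribed denominators}\label{sec:matrix}

Often only some denominators are of interest. These can be treated with matrix orders, whose use in representation theory goes back to \cite{PowersII}; see \cite{JP} for the uniformly bounded case.

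A \emph{matrix order} on an ordered $^*$-algebra $\A$ consists of translation-invariant partial orders on all $M_n(\A)_\h$, the given one for $n=1$, such that $m\ge0$ implies $b^*mb\ge0$ for all rectangular matrices $b$ of matching size. It is archimedean if each of these orders is. We call $s\in\A$ \emph{completely localizable} if $(s^*m_{ij}s)\ge0$ implies $m\ge0$ for all hermitian matrices $m$. A $^*$-morphism $\pi\colon\A\to\Ad(\D)$ \emph{induces} the matrix order if $m\ge0$ is equivalent to $\sum\ip{\xi_i}{\pi(m_{ij})\xi_j}\ge0$ for all $\xi_i\in\D$. Such a morphism is injective.

\begin{theorem}\label{thm:matrix}
Let $\A$ be an ordered $^*$-algebra with a matrix order, and let $S\subseteq\A$ be any subset. The following are equivalent:
\begin{enumerate}
\item The matrix order is induced by a representation by almost everywhere defined operators in which every $s\in S$ has graph dense range.
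\item The matrix order is archimedean and every $s\in S$ is completely localizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Induced matrix orders are archimedean, so (i) implies (ii) by Lemma~\ref{lem:cancel}.

Assume (ii). Let $V$ be the union of the spaces $M_n(\A)_\h$, embedded into each other as upper left corners. It is directed and archimedean, so Theorem~\ref{thm:MO} yields $\Phi\colon V\to\Cae(X)$. Let $F$ be the free left $\A$-module of finitely supported rows, with basis $e_1,e_2,\dots$. For $v,w\in F$, the product $v^*w$ is the matrix $(v_i^*w_j)$. Apply Lemma~\ref{lem:GNS} to $\beta(v,w)=\frac12\Phi(v^*w+w^*v)$. If $m\in M_n(\A)_\h$ and $b$ has the rows $b_1,\dots,b_n\in F$, then
\[
\textstyle\sum_{i,j}\ip{[b_i]}{\pi(m_{ij})[b_j]}=\Phi(b^*mb).
\]
For $m\ge0$ this is positive, and positivity extends to all vectors of $\D$ as in the proof of Lemma~\ref{lem:GNS}. The choice $b_i=e_i$ gives the converse. So $\pi$ induces the matrix order.

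Let $s\in S$, $c\in\A^+$ and $v\in F$. By \eqref{eq:lower} and Lemma~\ref{lem:inf} it remains to show that every lower bound $m\in V$ of $\{(v-sw)^*c(v-sw):w\in F\}$ fulfils $m\le0$. Choose $n$ such that $m$ and $v$ involve only the first $n$ indices, and take $w=e_{n+2}$. Then
\[
m':=m-2(v-e_{n+1})^*c\,(v-e_{n+1})\le2(e_{n+1}-se_{n+2})^*c\,(e_{n+1}-se_{n+2}).
\]
Conjugate this with the matrix whose rows are $se_1,\dots,se_{n+1},e_{n+1}$. The right-hand side becomes $0$ and the left-hand side becomes $(s^*m'_{ij}s)$. So $m'\le0$. Conjugating $m'$ with the matrix whose rows are $e_1,\dots,e_n,v$ now gives $m\le0$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The countable case}

For countable rings the modules can be replaced by their fibres.

\begin{lemma}\label{lem:fibres}
In Lemma~\ref{lem:GNS}, assume that $F$ has countable dimension over $\QQ$, or that $\A$ is a real $^*$-algebra and $F$ has countable dimension over $\RR$. Let $S\subseteq\A$ be countable, with $\pi(s)\D$ dense for all $s\in S$. Then there is a dense $G_\delta$-subset $X_0$ of $X$ such that, for $x\in X_0$, all values $\beta_x(v,w)=\beta(v,w)(x)$ are defined, and Lemma~\ref{lem:GNS} applied to $\beta_x$ gives a representation $\pi_x$ on a real pre-Hilbert space in which all $s\in S$ have dense range.
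\end{lemma}
\begin{proof}
In the real case $\beta$ is $\RR$-bilinear: squeezing $\lambda\in\RR$ between rationals shows $\beta(v,\lambda v)=\lambda\beta(v,v)$, and we polarize. So in both cases $\beta$ is determined by countably many functions. At every point of the intersection of their domains, $\beta_x$ has the properties required in Lemma~\ref{lem:GNS}.

Let $v$ be a basis vector of $F$, $s\in S$ and $n\in\NN$. By Lemma~\ref{lem:inf}, there is a dense open set of points $x$ for which some $\eta=\sum f_k[w_k]$, with all $f_k$ defined at $x$, fulfils $\norm{[v]-\pi(s)\eta}(x)<1/n$. The vector $\sum f_k(x)[w_k]$ then fulfils the same estimate in the fibre. Intersect these countably many dense open sets and apply Baire's theorem.
\end{proof}

Call a representation on a pre-Hilbert space \emph{irreducible} if $0$ and $1$ are the only orthogonal projections of the completion that commute with the closures of all its operators.

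\begin{theorem}\label{thm:countable}
A countable ordered $^*$-ring $\A$ is archimedean and strongly localizable if and only if it is isomorphic to a standard $^*$-ring of operators on a real pre-Hilbert space. The isomorphism can be chosen as a direct sum of irreducible representations.
\end{theorem}
\begin{proof}
The ``if''-part is Proposition~\ref{prop:necessary}. For the converse we may pass to $\A_\QQ$. Apply Lemma~\ref{lem:fibres} to the extended Gelfand--Naimark transformation and $S=1+\A^+$, as permitted by Theorem~\ref{thm:main}. Write $\omega_x(r)=\Phi(r)(x)$. By \eqref{eq:plus} and Lemma~\ref{lem:inf} we can shrink $X_0$ to a dense $G_\delta$-set on which
\[
\max\{\omega_x(r),0\}=\inf\{\omega_x(q):q\ge0,\ q\ge r\}\qquad\text{for all }r\in\A_\h .
\]
Since $X_0$ is dense, the algebraic direct sum of the $\pi_x$ with $x\in X_0$ is an isomorphism onto its image. It is standard by Lemma~\ref{lem:standard}.

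Let $P$ be a projection commuting with the closures of the operators $\pi_x(a)$, and put $\psi(a)=\ip{[1]}{P[a]}$. Then $\psi(a^*)=\psi(a)$, and $0\le\psi\le\omega_x$ on $\A^+$. The displayed formula gives $\psi(r)\le\max\{\omega_x(r),0\}$. Applied to $\pm r-\lambda$ with rational $\lambda>\omega_x(\pm r)$, this yields $\psi(r)=\psi(1)\omega_x(r)$. Hence $\ip{[a]}{P[b]}=\psi(a^*b)=\psi(1)\ip{[a]}{[b]}$, so $P$ is a scalar.
\end{proof}

The archimedean property and strong localizability each involve only two elements at a time. This gives a form of the main theorem that does not mention modules.

\begin{corollary}
An ordered $^*$-ring is archimedean and strongly localizable if and only if each of its finitely generated $^*$-subrings is isomorphic to a standard $^*$-ring of operators on a real pre-Hilbert space.
\end{corollary}

\subsection{The $\sigma$-bounded case}

In the commutative setting, $\sigma$-boundedness suffices for a representation by everywhere defined functions \cite[Sec.~7.1]{Schoetz}. We show that it cannot replace countability in Theorem~\ref{thm:countable}.

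Let $N=\mathrm{diag}(1,2,3,\dots)$, and define the band matrix $w$ by $(w\xi)_n=n\bigl((n+1)\xi_{n+1}-n\xi_n\bigr)$. For a sequence $u_n=\phi_n/n$, the equation $(1+w^*w)u=0$ is equivalent to
\[
n^2(\phi_{n+1}-\phi_n)=\textstyle\sum_{j\le n}\phi_j/j^2\qquad\text{for all }n\in\NN .
\]
The solution with $\phi_1=1$ is increasing and fulfils $\phi_{n+1}\le(1+2/n^2)\phi_n$. It is therefore bounded, and $0\ne u\in\ell^2$.

\begin{example}\label{ex:sigma}
Let $\A$ consist of the band matrices $a$ with entries in $\mathscr C([0,1])$ that have the following two properties. First, $\norm{a_{ij}}_\infty\le Ci^C$ for some $C\in\NN$. Second, for all $\theta$ in some dense open subset of $[0,1]$, the matrix $a(\theta)$ has only finitely many non-zero off-diagonal entries. Order $\A$ by positivity of all $a(\theta)$ on $\D_0$.

Then $\A$ is archimedean, and it is $\sigma$-bounded by the elements $kN^k$. If $s\ge1$, then $s(\theta)$ is bijective on $\D_0$ for a dense set of $\theta$. So $srs\ge0$ implies $r(\theta)\ge0$ for these $\theta$, and by continuity for all $\theta$. Thus $\A$ is strongly localizable.

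Now let $\A$ act positively on a non-zero pre-Hilbert space $\D$ with completion $\mathcal H$. The matrix units and the scalar functions act as bounded operators. Since $n(1-\sum_{j\le n}e_{jj})\le N$ for all $n$, the projection $e_{11}$ is non-zero on $\mathcal H$. Every non-zero finite measure on $[0,1]$ charges a closed nowhere dense set. By the spectral theorem there are thus a closed nowhere dense set $K$ and a unit vector $\zeta_1\in e_{11}\mathcal H$ that is annihilated by all functions vanishing on $K$. Put
\[
f_n(\theta)=\max\{0,1-n\operatorname{dist}(\theta,K)\},\qquad w_K=\mathrm{diag}(f_n)\,w,\qquad s=1+w_K^*w_K .
\]
Then $s\in1+\A^+$, and $s$ equals $1+w^*w$ on $K$. Let $\zeta=\sum_nu_ne_{n1}\zeta_1\ne0$. For $\eta\in\D$, the numbers $\eta_j=\ip{e_{j1}\zeta_1}\eta$ fulfil $\lvert\eta_j\rvert\le\norm{e_{jj}\eta}\le j^{-k}\norm{N^k\eta}$ for all $k$. So the following sum converges absolutely:
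\[
\ip\zeta{s\eta}=\textstyle\sum_{n,j}u_n(1+w^*w)_{nj}\,\eta_j=0 .
\]
Hence $s$ does not have dense range. So $\A$ has no non-zero standard positive representation on a pre-Hilbert space.
\end{example}

\begin{example}\label{ex:weak}
The real band matrices with polynomially bounded entries form an archimedean ordered $^*$-algebra. It is localizable, because the elements $kN^k$ are cofinal and invertible. The preceding argument, with the functions omitted, shows that its countable $^*$-subring generated by $N$, $w$ and the $e_{ij}$ has no non-zero standard positive representation on a pre-Hilbert space. By Theorem~\ref{thm:countable} the algebra is not strongly localizable. So, unlike in the commutative case, ``strongly'' cannot be omitted from Theorem~\ref{thm:main}.
\end{example}

\subsection{Enveloping algebras}

Let $G$ be a simply connected Lie group whose Lie algebra $\mathfrak g$ has the basis $x_1,\dots,x_d$. Let $\mathcal U(\mathfrak g)$ be the real enveloping algebra, with $x_j^*=-x_j$, and put $T=1-\sum x_j^2$. The actions on the smooth vectors of all unitary representations of $G$ induce a matrix order on $\mathcal U(\mathfrak g)$, which we call the \emph{unitary matrix order}.

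We use two results of Nelson \cite{Nelson}; see also \cite[Ch.~10]{SchmuedgenBook}. In a unitary representation, the closure $\overline T$ is selfadjoint and the space of smooth vectors is $\bigcap_n\operatorname{dom}\overline T{}^n$. Conversely, a $^*$-representation of $\mathcal U(\mathfrak g)$ on a complex pre-Hilbert space in which $T$ is essentially selfadjoint is a restriction of the action on the smooth vectors of a unitary representation of $G$.

\begin{theorem}
The unitary matrix order is the smallest archimedean matrix order on $\mathcal U(\mathfrak g)$ in which $T$ is completely localizable.
\end{theorem}
\begin{proof}
The unitary matrix order is archimedean. By Nelson's first result $T$ is bijective on smooth vectors, so it is completely localizable.

Consider any other matrix order with these two properties. By Theorem~\ref{thm:matrix} and Lemma~\ref{lem:fibres}, it is induced by a direct sum of representations on real pre-Hilbert spaces in which $T\ge1$ has dense range, hence is essentially selfadjoint. By Nelson's second result their complexifications come from unitary representations of $G$. So every matrix that is positive in the unitary matrix order is positive in the given one.
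\end{proof}

The strict Positivstellensatz of \cite{SchmuedgenEnv} gives explicit sums of squares for strictly positive elliptic elements, with denominators from an Ore set. The description above is less explicit, but it covers the whole positive cone and uses only one denominator.

\end{document}
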